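\documentclass[twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\uh}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Relative Definability of $\alpha$-Generics and $\alpha$-Randoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang proved that every $n$-generic set $G$ is properly $\Sigma^0_n$ in some $G$-recursive $X$. We show that $X$ can be taken $1$-generic, and that $n$ can be replaced by any recursive ordinal $\alpha \geq 2$. The theorem is sharp on both sides: weak $\alpha$-genericity of $G$ is not enough, and for $\alpha \geq 3$ the set $X$ is never weakly $2$-generic. We also prove that for $n > 2$ no $n$-random set is properly $\Sigma^0_{n-1}$ in a set that it computes. Thus both questions posed by Wang have negative answers.
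\end{abstract}

\maketitle

\section{Introduction}

A set is \emph{properly $\Sigma^0_n$} in $X$ if it is $\Sigma^0_n$ but not $\Pi^0_n$ in $X$. Jockusch \cite{Jockusch} discovered that Cohen generics have definitions of this kind over parameters which they compute. He showed for $n = 1,2$ that every $n$-generic $G$ is properly $\Sigma^0_n$ in some $X \leq_T G$, and conjectured the same for all $n$. Wang \cite[Theorem 2.1]{Wang} proved the conjecture. He also made $\omega - G$ hyperimmune in $X^{(n-1)}$ \cite[Corollary 3.3]{Wang}, which strengthens a result of Anderson \cite{Anderson} on the case $n=1$.

More is known at the first level. Kumabe \cite{Kumabe} proved that every $n$-generic is properly $\Sigma^0_1$ in an $n$-generic recursive in it. Kurtz \cite{Kurtz:thesis} proved that every $2$-random is properly $\Sigma^0_1$ in a set recursive in it. These theorems led Wang to two questions \cite[Questions 3.4 and 3.5]{Wang}. Is every $n$-generic $G$ properly $\Sigma^0_n$ in an $n$-generic $H \leq_T G$? For $n>2$, is every $n$-random $R$, or at least some set of the same degree, properly $\Sigma^0_{n-1}$ in some $Y \leq_T R$?

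In this article we extend Wang's theorem through the hyperarithmetic hierarchy and determine how generic the parameter can be. In \S\ref{s:main} we prove that for every recursive ordinal $\alpha \geq 2$, every $\alpha$-generic $G$ is properly $\Sigma^0_\alpha$ in a \emph{$1$-generic} $X \leq_T G$, and we retain the hyperimmunity of $\omega-G$. The proof goes through a jump inversion theorem that works below a generic. In \S\ref{s:remarks} we show that the result is sharp. An $\alpha$-generic is properly $\Sigma^0_\alpha$ in a $2$-generic below it in some cases but not all when $\alpha = 2$, and never when $\alpha \geq 3$. Hence the first question has a negative answer for every $n \geq 2$. We then answer the second question negatively for every $n>2$: if $R$ is $n$-random and $Y \leq_T R \leq_T Y^{(n-1)}$, then already $R \leq_T Y'$.

We now fix terminology. For strings, $\sigma \subseteq \tau$ means that $\tau$ extends $\sigma$, and $[\sigma]$ is the cylinder above $\sigma$. A functional $\Theta$ is viewed as a recursive monotone map on strings. Functions are identified with their graphs when sets are required. An element $G$ of $2^\omega$ or $\omega^\omega$ \emph{meets} a set $S$ of strings if it has an initial segment in $S$. It \emph{avoids $S$ at $\sigma$} if $\sigma \subset G$ and no extension of $\sigma$ is in $S$. It is \emph{$1$-generic relative to $W$} if it meets or avoids every $W$-r.e.\ set of strings, and \emph{weakly} so if it meets every dense one. An infinite set $B$ is \emph{hyperimmune in $W$} if every $W$-recursive sequence of pairwise disjoint finite sets, given by canonical indices, has a member disjoint from $B$. Such a $B$ is not recursive in $W$.

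All ordinals are recursive. We identify them with their codes in a sufficiently long recursive well-ordering whose successor function and set of limit points are recursive. Put $Z^{(0)} = Z$, $Z^{(\gamma+1)} = (Z^{(\gamma)})'$ and $Z^{(\lambda)} = \bigoplus_{\gamma<\lambda} Z^{(\gamma)}$ for limit $\lambda$. Then $(Z')^{(\delta)} \equiv_T Z^{(1+\delta)}$. For $\alpha = 1+\beta$, a set is $\Sigma^0_\alpha$ in $X$ if it is r.e.\ in $X^{(\beta)}$, and \emph{properly} so if it is also not recursive in $X^{(\beta)}$. A set is \emph{(weakly) $\alpha$-generic} if it is (weakly) $1$-generic relative to $\emptyset^{(\beta)}$, and \emph{$\alpha$-random} if it is Martin-L\"of random relative to $\emptyset^{(\beta)}$. For finite $\alpha$ these are the usual notions.

We use three standard facts.
\begin{itemize}
\item[(F1)] Suppose that $A_{\gamma+1} \equiv_T A_\gamma'$ for $\gamma<\delta$ and $A_\lambda \equiv_T \bigoplus_{\gamma<\lambda} A_\gamma$ for limit $\lambda \leq \delta$, uniformly in $\gamma$ and $\lambda$. Then $A_\delta \equiv_T A_0^{(\delta)}$. This follows by effective transfinite recursion.
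\item[(F2)] If $K$ is $1$-generic relative to $Z^{(\gamma)}$ for all $\gamma<\delta$, then $(K \oplus Z)^{(\delta)} \equiv_T K \oplus Z^{(\delta)}$. This is (F1) applied to $A_\gamma = K \oplus Z^{(\gamma)}$, since the usual proof that $1$-generics are generalized low is uniform.
\item[(F3)] If $K_0 \oplus K_1$ is $1$-generic relative to $W$, then $K_i$ is $1$-generic relative to $K_{1-i} \oplus W$ (see \cite{Yu}).
\end{itemize}
For further background see \cite{AK} and \cite{DH}.

\section{The Main Theorem}\label{s:main}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $\alpha = 1+\beta \geq 2$ be a recursive ordinal. There is a partial recursive functional $\Gamma$ such that for every $\alpha$-generic $G$, the set $X = \Gamma(G)$ is total and
\begin{enumerate}
\item[(A1)] $X$ is $1$-generic;
\item[(A2)] $G$ is r.e.\ in $X^{(\beta)}$;
\item[(A3)] $\omega - G$ is hyperimmune in $X^{(\beta)}$.
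\end{enumerate}
In particular, $G$ is properly $\Sigma^0_\alpha$ in the $1$-generic set $X \leq_T G$.
\end{theorem}

We first split $G$ into two parts $Y$ and $K$, where $K$ is generic over $Y$, so that (A2-3) hold with $Y \oplus K \oplus \emptyset^{(\beta)}$ in place of $X^{(\beta)}$. We then apply the next theorem. It differs from MacIntyre's transfinite jump inversion \cite{MacIntyre} in that $X$ is computed without the oracle $\emptyset^{(\beta)}$.

\begin{theorem}\label{thm:inversion}
Let $\beta \geq 1$ be a recursive ordinal. There is a partial recursive functional $\Lambda$ with the following property. If $Y$ is any set and $K \in \omega^\omega$ is $1$-generic relative to $Y \oplus \emptyset^{(\beta)}$, then $X = \Lambda(Y \oplus K)$ is total and $1$-generic, and
\[
X^{(\beta)} \equiv_T Y \oplus K \oplus \emptyset^{(\beta)}.
\]
\end{theorem}

\subsection{Meeting (A2-3)}

As in \cite{Jockusch} and \cite{Wang}, the point is that zeros of a condition can be turned into ones without disturbing the output already produced. The string $\sigma(p^*)$ at the end of the next proof acts as a $0$-deputy in Wang's sense.

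\begin{lemma}\label{lem:split}
From a coinfinite set $G$ one can uniformly compute $Y, K \in \omega^\omega$ such that, whenever $G$ is $1$-generic relative to $W$,
\begin{enumerate}
\item $K$ is $1$-generic relative to $Y \oplus W$;
\item $G$ is r.e.\ in $Y \oplus K$;
\item $\omega - G$ is hyperimmune in $Y \oplus K \oplus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof a \emph{tree} is a finite ordered rooted tree whose nodes are labelled by natural numbers. Write $(k; t_1,\ldots,t_d)$ for the tree with root label $k$ and immediate subtrees $t_1,\ldots,t_d$. There is a recursive bijection $c$ from the trees onto $\omega$ such that
\begin{equation}\label{eq:code}
c(k;t_1,\ldots,t_d) \geq \sum_{i=1}^d (c(t_i)+1).
\end{equation}
To build it, list the trees so that each comes after its proper subtrees. At even steps give the first uncoded tree an unused code satisfying \eqref{eq:code}. At odd steps give the least unused code to an uncoded tree with one node.

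A \emph{condition} is a finite sequence $p = (t_0,\ldots,t_{n-1})$ of trees. Let
\[
\sigma(p) = 1^{c(t_0)}0\, 1^{c(t_1)}0 \cdots 1^{c(t_{n-1})}0 .
\]
This identifies the conditions with the binary strings not ending in $1$, and it identifies $G$ with an infinite sequence $(t_n)$ of trees. So $G$ meets or avoids every $W$-r.e.\ set of conditions.

List the nodes of $t_0, t_1, \ldots$, taking each tree in postorder, so that children come before their parent. Let $Y(i)$ be the number of children of the $i$-th node and $K(i)$ its label. A condition $p$ gives strings $Y_p$ and $K_p$ in the same way.

(1) Let $S$ be r.e.\ in $Y \oplus W$ and not met by $K$. Consider the conditions $p$ such that an initial segment of $K_p$ is enumerated into $S$ with oracle $Y_p \oplus W$. Since $G$ does not meet this set, it avoids it at some $p_0$. Suppose that some $\kappa \supseteq K_{p_0}$ is in $S$. Take $p \supseteq p_0$ along $G$ such that $|Y_p| \geq |\kappa|$ and $Y_p \oplus W$ enumerates $\kappa$. Relabel the nodes of $p$ outside $p_0$ so that $K_p$ extends $\kappa$. This leaves $Y_p$ unchanged and contradicts the choice of $p_0$. So $K$ avoids $S$.

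(2) Let $q_0$ be the empty condition. Obtain $q_{i+1}$ from $q_i$ by replacing its last $Y(i)$ trees with a single tree, whose root has label $K(i)$ and has those trees as immediate subtrees. The sequence $(q_i)$ is recursive in $Y \oplus K$ and includes every $(t_0,\ldots,t_{n-1})$. By \eqref{eq:code}, $\sigma(q_i)(x) = 1$ implies $\sigma(q_{i+1})(x) = 1$. Hence $x \in G$ if and only if $\sigma(q_i)(x) = 1$ for some $i$.

(3) Let $(D_m)$ be a sequence of pairwise disjoint finite sets computed by $\Phi(Y \oplus K \oplus W)$. Let $S$ be the $W$-r.e.\ set of conditions $p$ such that, for some $m$, $\Phi(Y_p \oplus K_p \oplus W; m)$ converges to the index of a finite set on which $\sigma(p)$ is constantly $1$. It suffices to show that $G$ does not avoid $S$, for then some $D_m$ is contained in $G$.

Given $p_0 = (t_0,\ldots,t_{l-1})$, choose $m$ such that $D_m$ has no element below $|\sigma(p_0)|$. Choose $p = (t_0,\ldots,t_{n-1})$ extending $p_0$, so long that $Y_p \oplus K_p \oplus W$ computes $D_m$ and $|\sigma(p)|$ exceeds every element of $D_m$. Put
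\[
p^* = (t_0,\ldots,t_{l-1},(0;t_l,\ldots,t_{n-1})).
\]
Then $Y_{p^*} \supseteq Y_p$ and $K_{p^*} \supseteq K_p$. By \eqref{eq:code}, $\sigma(p^*)$ is $1$ on the interval $[|\sigma(p_0)|, |\sigma(p)|)$. So $p^*$ is an extension of $p_0$ in $S$.
\end{proof}

\subsection{Meeting (A1)}

The next lemma is a form of the known method of building $1$-generics from a function that escapes domination; see Jockusch and Posner \cite{JP} and Cai and Shore \cite{CS}. We prove the version that we need.

\begin{lemma}\label{lem:one-generic}
From a set $A$ and a function $f$ one can uniformly compute a set $X$ such that, if no $\emptyset'$-recursive function dominates $f$, then $X$ is $1$-generic and $A \leq_T X'$.
\end{lemma}

\begin{proof}
We may assume that $f$ is nondecreasing. Let $(S_e)$ list the r.e.\ sets of binary strings, with finite approximations $S_{e,s}$. Say that $e$ is \emph{finished at $p$} if $X \uh p$ has an initial segment in $S_{e,p}$.

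We define $X$ bit by bit, together with a counter $n_p$. Let $n_0 = 0$. Say that $e$ is \emph{active at $p$} if $e \leq n_p$, $e$ is not finished at $p$, and $S_{e,f(p)}$ contains a proper extension of $X \uh p$. If some $e$ is active at $p$, take the least one, and let $X(p)$ be the next bit of the first proper extension of $X \uh p$ enumerated into $S_e$. Otherwise let $X(p) = A(n_p)$. Then let $n_{p+1}$ be the least $e \leq n_p$ that is finished at $p+1$ but not at $p$. If there is none, let $n_{p+1} = n_p+1$.

Each $e$ resets the counter at most once, so $n_p \to \infty$. The counter rises only in steps of one. Hence for each $n$ there is a last $p$ with $n_p = n$, which we call $c_n$, and $n_p > n$ for $p > c_n$. In particular, no $e \leq n$ that is unfinished at $c_n$ is ever finished.

We claim that no $e \leq n$ is active at any $p \geq c_n$. Otherwise take the least such $e$ and a corresponding $p$. Let $\eta$ be the first proper extension of $X \uh p$ enumerated into $S_e$. By induction on $q \in [p,|\eta|)$, the number $e$ is the least one active at $q$, and $X(q) = \eta(q)$. So $\eta \subset X$ and $e$ is eventually finished, a contradiction.

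It follows that $X(c_n) = A(n)$. The counter is recursive in $X$, so $n \mapsto c_n$ is recursive in $X'$. Thus $A \leq_T X'$.

Finally, suppose that $X$ does not meet $S_e$. Let $h(p)$ be the least $s$ such that every string of length $p$ with a proper extension in $S_e$ has one in $S_{e,s}$. Since $h \leq_T \emptyset'$, there is $p \geq c_e$ with $f(p) \geq h(p)$. As $e$ is neither finished nor active at $p$, the set $X$ avoids $S_e$ at $X \uh p$.
\end{proof}

\subsection{The construction}

It remains to invert $\delta$ jumps. We code $Y$ by iterated limits, as Wang does at finite levels, and let $K$ say where each limit approximation is wrong.

Fix $\delta \geq 1$. For $\eta \leq \delta$ define a sequence $(\eta[i])_{i \in \omega}$, uniformly recursively, as follows. If $\eta$ is not a limit, let $\eta[i] = \eta$. If $\eta$ is a limit, let $(\eta[i])$ be a strictly increasing sequence of successor ordinals with supremum $\eta$. Note that
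\begin{equation}\label{eq:finite}
\gamma < \eta \ \text{ implies that } \ \{i : \eta[i] \leq \gamma\} \text{ is finite.}
\end{equation}

Define a recursive tree $T \subseteq \omega^{<\omega}$ with a recursive rank function. The root has rank $\delta+1$. A node $t$ of rank $\eta+1$ has children $t\la i\ra$ of rank $\eta[i]$, for $i \in \omega$. Nodes of rank $0$ are leaves. No rank is a limit ordinal. Call a node \emph{inner} if it is neither the root nor a leaf.

There are infinitely many inner nodes. Using recursive bijections, regard $K \in \omega^\omega$ as a family $F = (F_t)$ of finite subsets of $\omega$ indexed by the inner nodes. Given a set $Y$, assign a bit $v(t)$ to each node other than the root by
\[
v(\la k \ra) = Y(k), \qquad v(t\la i\ra) \neq v(t) \leftrightarrow i \in F_t \quad (t \text{ inner}).
\]
Let $V$ be the set of leaves $t$ with $v(t) = 1$. It is uniformly recursive in $Y \oplus K$. For $\delta = 0$ we simply let $V = Y \oplus K$.

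\subsection{The verification}

\begin{lemma}\label{lem:tree}
For any sets $Y$ and $Z$, if $K$ is $1$-generic relative to $Y \oplus Z^{(\delta)}$ then
\[
(V \oplus Z)^{(\delta)} \equiv_T Y \oplus K \oplus Z^{(\delta)}.
\]
\end{lemma}

\begin{proof}
Assume $\delta \geq 1$. For $\gamma \leq \delta$, a \emph{$\gamma$-pattern} $w$ assigns a bit $w(t)$ to every node of rank at most $\gamma$, and a finite set $E_t$ to every inner node of rank at most $\gamma$, in such a way that $w(t\la i \ra) \neq w(t) \leftrightarrow i \in E_t$. As an oracle, a pattern returns the bit and the canonical index attached to a given node. Two patterns \emph{agree} at a node if they attach the same data to it. Write $w_\gamma$ for the restriction of a pattern $w$ to ranks at most $\gamma$.

Let $V_\gamma$ be the $\gamma$-pattern given by $v$ and $F$, and put $A_\gamma = V_\gamma \oplus Z^{(\gamma)}$. Then $A_0 \equiv_T V \oplus Z$ and $A_\delta \equiv_T Y \oplus K \oplus Z^{(\delta)}$. So it suffices to check the hypotheses of (F1). The one for limits holds because no rank is a limit.

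Let $\gamma<\delta$. If $t$ has rank $\gamma+1$, then $V_\gamma$ computes the sequence $(v(t\la i\ra))_i$. Its limit is $v(t)$, and it differs from its limit exactly on $F_t$. Hence $A_{\gamma+1} \leq_T A_\gamma'$ uniformly. For the converse we use a retagging argument in the style of Steel \cite{Steel}.

\begin{claim}\label{clm:retag}
Suppose that $\Phi_e(A_\gamma; e)$ diverges. Then there is a finite set $S$ of nodes of rank at most $\gamma+1$ such that $\Phi_e(w_\gamma \oplus Z^{(\gamma)}; e)$ diverges for every $(\gamma+1)$-pattern $w$ that agrees with $V_{\gamma+1}$ on $S$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:retag}]
Keep $Y$ fixed, and for another family $F^*$ write $v^*$ and $V^*_\gamma$ for the objects obtained from $Y$ and $F^*$. By the genericity of $K$, there is a finite set $S_0$ of non-leaves such that $\Phi_e(V^*_\gamma \oplus Z^{(\gamma)};e)$ diverges whenever $F^*_t = F_t$ for all inner $t \in S_0$. We may assume that $S_0$ contains the root and is closed under initial segments. Then for any such $F^*$ we have $v^*(u) = v(u)$ whenever the parent of $u$ is in $S_0$.

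Let $S$ consist of
\begin{itemize}
\item the nodes of $S_0$ of rank at most $\gamma+1$, and
\item the nodes of rank at most $\gamma$ whose parent is in $S_0$ and has rank greater than $\gamma+1$.
\end{itemize}
By \eqref{eq:finite}, $S$ is finite.

Suppose that $w$, with sets $E_t$, agrees with $V_{\gamma+1}$ on $S$ and that $\Phi_e(w_\gamma \oplus Z^{(\gamma)};e)$ converges. Let $N$ be a finite set of nodes of rank at most $\gamma$ that contains all such nodes queried in this computation and is closed under taking parents of rank at most $\gamma$. For inner $t$ define $F^*_t$ by recursion on $|t|$:
\[
F^*_t =
\begin{cases}
F_t & \text{if } t \in S_0,\\
E_t & \text{if } t \notin S_0 \text{ has rank at most } \gamma,\\
\{i : t\la i\ra \in N,\ w(t\la i\ra) \neq v^*(t)\} & \text{otherwise.}
\end{cases}
\]
This is legitimate because $v^*(t)$ depends only on the sets at shorter nodes. By the choice of $S$, we have $F^*_t = E_t$ for \emph{all} inner $t$ of rank at most $\gamma$.

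We show by induction on $|u|$ that $v^*(u) = w(u)$ for $u \in N$. Let $t$ be the parent of $u$.
\begin{itemize}
\item If $t$ has rank at most $\gamma$, then $t \in N$. So $v^*(t) = w(t)$ and $F^*_t = E_t$, which gives $v^*(u) = w(u)$.
\item If $t \notin S_0$ has rank greater than $\gamma$, use the definition of $F^*_t$.
\item If $t \in S_0$ has rank $\gamma+1$, then $t \in S$. So $w(t) = v(t)$ and $E_t = F_t$, which gives $w(u) = v(u) = v^*(u)$.
\item If $t \in S_0$ has rank greater than $\gamma+1$, then $u \in S$. Again $w(u) = v(u) = v^*(u)$.
\end{itemize}
Thus $V^*_\gamma$ agrees with $w$ on $N$, and $\Phi_e(V^*_\gamma \oplus Z^{(\gamma)};e)$ converges. This contradicts the choice of $S_0$.
\end{proof}

A $(\gamma+1)$-pattern is freely determined by its sets $E_t$ and its bits at those nodes whose parent has rank greater than $\gamma+1$. Each entry depends on finitely many of these parameters. So in looking for a pattern that agrees with given finite data and makes a computation converge, we may assume that almost all parameters are $\emptyset$ or $0$. The existence of such a pattern is therefore uniformly $\Sigma^0_1$ in $Z^{(\gamma)}$.

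Hence $A_{\gamma+1}$ can test whether a finite set $S$ satisfies the conclusion of Claim \ref{clm:retag}. If one does, then $\Phi_e(A_\gamma;e)$ diverges. By searching simultaneously for such an $S$ and for a convergent computation, $A_{\gamma+1}$ computes $A_\gamma'$, uniformly in $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inversion}]
Write $\beta = 1+\delta$ and $K = K_0 \oplus K_1$. Build $V$ from $Y$ and $K_0$ as above. Let $X$ be given by Lemma \ref{lem:one-generic} with $A = V \oplus K_1$ and $f = K_1$. This describes $\Lambda$.

By (F3), $K_1$ is $1$-generic relative to $\emptyset^{(\beta)}$, so no $\emptyset'$-recursive function dominates it. Thus $X$ is $1$-generic. With $Z = K_1 \oplus \emptyset'$ we get
\[
X' \equiv_T X \oplus \emptyset' \equiv_T V \oplus Z.
\]
By (F2), $Z^{(\delta)} \equiv_T K_1 \oplus \emptyset^{(\beta)}$. By (F3), $K_0$ is then $1$-generic relative to $Y \oplus Z^{(\delta)}$. So Lemma \ref{lem:tree} gives
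\[
X^{(\beta)} \equiv_T (V \oplus Z)^{(\delta)} \equiv_T Y \oplus K_0 \oplus Z^{(\delta)} \equiv_T Y \oplus K \oplus \emptyset^{(\beta)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compute $Y$ and $K$ from $G$ by Lemma \ref{lem:split}, and put $\Gamma(G) = \Lambda(Y \oplus K)$. Apply that lemma with $W = \emptyset^{(\beta)}$. By its clause (1), Theorem \ref{thm:inversion} applies. So (A1) holds and $X^{(\beta)} \equiv_T Y \oplus K \oplus W$. Clauses (2) and (3) are now (A2) and (A3).
\end{proof}

\section{Remarks}\label{s:remarks}

\subsection{The genericity of $G$}

The hypothesis of Theorem \ref{thm:main} cannot be lowered to weak genericity, even if nothing is required of $X$ beyond $X \leq_T G$.

\begin{theorem}
For every recursive $\alpha \geq 1$ there is a weakly $\alpha$-generic $G$ that is not properly $\Sigma^0_\alpha$ in any $X \leq_T G$.
\end{theorem}

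\begin{proof}
Let $\alpha = 1+\beta$ and $W = \emptyset^{(\beta)}$. We use three classical theorems, relativized to $W$. There is $M$ with $W <_T M \leq_T W'$ and no degree strictly between $W$ and $M$ \cite{Sacks}. Every $M$ with $W <_T M \leq_T W'$ computes a function dominated by no $W$-recursive function \cite{MM}. Every $M \geq_T W$ with the latter property computes a set $G$ that is weakly $1$-generic relative to $W$ \cite{Kurtz:weak}.

This $G$ is $1$-generic relative to $\emptyset^{(\gamma)}$ for each $\gamma<\beta$. So $G^{(\beta)} \equiv_T G \oplus W \leq_T M$ by (F2). If $X \leq_T G$, then $X^{(\beta)}$ is therefore equivalent to $M$ or to $W$. In the first case $G \leq_T X^{(\beta)}$. In the second case $G$ is not r.e.\ in $X^{(\beta)}$. Indeed, $G$ does not meet the dense set $\{\sigma : (\exists x \in G)\, \sigma(x) = 0\}$, so that set is not r.e.\ in $W$.
\end{proof}

\subsection{The genericity of $X$}

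Let $H = \Theta(G)$, and put
\[
T_\sigma = \{\tau : (\exists \rho \supseteq \sigma)\ \tau \subseteq \Theta(\rho)\}.
\]
Call $\Theta$ \emph{open at $G$} if for every $\sigma \subset G$ there is $\tau \subset H$ all of whose extensions are in $T_\sigma$. The next lemma is a variant of the theorem of Csima, Downey, Greenberg, Hirschfeldt and Miller \cite{CDGHM} that every $2$-generic recursive in an $n$-generic is $n$-generic.

\begin{lemma}\label{lem:open}
Let $H = \Theta(G)$.
\begin{enumerate}
\item If $\Theta$ is open at $G$ and $G$ is $1$-generic relative to $W$, then so is $H$.
\item If $G$ is $3$-generic and $H$ is weakly $2$-generic, then $\Theta$ is open at $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S$ be $W$-r.e.\ and not met by $H$. Then $G$ avoids, at some $\sigma$, the set of $\rho$ such that $\Theta(\rho)$ has an initial segment in $S$. So $T_\sigma \cap S = \emptyset$, and $H$ avoids $S$ by openness.

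(2) Fix $\sigma \subset G$. Let $D$ be the $\Pi^0_2$ set of $\rho$ such that all extensions of $\Theta(\rho)$ are in $T_\sigma$. We need $G$ to meet $D$. If it does not, it avoids $D$ at some $\sigma_1 \supseteq \sigma$.

Suppose that all extensions of some $\tau$ are in $T_{\sigma_1}$. Choose $\rho \supseteq \sigma_1$ with $\Theta(\rho) \supseteq \tau$. As $T_{\sigma_1} \subseteq T_\sigma$, we get $\rho \in D$, which is impossible. So the complement of $T_{\sigma_1}$ is a dense $\Pi^0_1$ set. But $H$ does not meet it, a contradiction.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $G$ be $1$-generic relative to $W$, and let $A, H \leq_T G$. If $A$ is r.e.\ in $H \oplus W$, then $A$ is $\Sigma^0_2$ in $H$.
\end{lemma}

\begin{proof}
Let $A = \Xi(G)$ and $H = \Theta(G)$, and fix an enumeration of $A$ from $H \oplus W$. Consider the $\rho$ such that $\Theta(\rho) \oplus W$ enumerates some $x$ with $\Xi(\rho)(x) = 0$. Then $G$ avoids this set at some $\sigma$. We claim that
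\[
x \in A \leftrightarrow (\exists \tau \subset H)(\forall \rho \supseteq \sigma)\ \neg(\Theta(\rho) \supseteq \tau \wedge \Xi(\rho)(x) = 0).
\]
If $x \in A$, take $\tau \subset H$ such that $\tau \oplus W$ enumerates $x$. If $x \notin A$, every $\tau \subset H$ is refuted by a long enough $\rho \subset G$.
\end{proof}

\begin{theorem}\label{thm:no}
Let $\alpha \geq 2$, let $G$ be $\max\{\alpha,3\}$-generic, and let $H \leq_T G$ be weakly $2$-generic. Then no $A \leq_T G$ is properly $\Sigma^0_\alpha$ in $H$.
\end{theorem}

\begin{proof}
Let $\alpha = 1+\beta$ and let $A \leq_T G$ be $\Sigma^0_\alpha$ in $H$. By Lemma \ref{lem:open}, $H$ is $\max\{\alpha,3\}$-generic.

If $\alpha \geq 3$, then $A$ is r.e.\ in $H \oplus \emptyset^{(\beta)}$ by (F2). By Lemma \ref{lem:drop}, $A \leq_T H'' \leq_T H^{(\beta)}$.

If $\alpha = 2$, then $A \leq_T H'' \equiv_T H \oplus \emptyset''$. Applying Lemma \ref{lem:drop} with $W = \emptyset''$ to $A$ and to its complement gives $A \leq_T H'$.
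\end{proof}

So for $n \geq 3$ \emph{no} $n$-generic is properly $\Sigma^0_n$ in an $n$-generic below it. For $n = 2$ every $3$-generic is a counterexample to Wang's first question. The extra genericity at $n=2$ cannot be dropped.

\begin{theorem}\label{thm:two}
Some $2$-generic $G$ is properly $\Sigma^0_2$ in a $2$-generic $H \leq_T G$.
\end{theorem}

\begin{proof}
A \emph{chart} is a homeomorphism between effectively open subsets of $2^\omega$ that is recursive in both directions. Any two nonempty effectively open sets have dense subsets joined by a chart, uniformly. To see this, split each, up to a nowhere dense set, into an infinite r.e.\ sequence of disjoint cylinders, and match the cylinders. Write $R \leq R^*$ for pointwise comparison in $2^\omega$.

\emph{The charts.} For $t \geq 1$ we build, uniformly, a chart $\varphi_t$ with dense domain and range such that, for all $R$ in its domain,
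\[
R \leq \varphi_t(R), \qquad \text{and} \qquad 0^t \subset R \ \text{ or } \ 1^t \subset \varphi_t(R).
\]
The chart is given by rules $\rho \mapsto \theta$, meaning $\varphi_t(\rho R) = \theta R$. We keep $0^\omega$ out of the domain and $1^\omega$ out of the range. Start with $0^t10 \mapsto 1^t10$, and treat each cylinder in turn.

If the cylinder misses the current domain, shrink it to $[\rho]$, where $\rho$ contains a $1$, $|\rho| \geq t$, and $[1^{|\rho|}]$ misses the current range. Then add $\rho 0 \mapsto 1^{|\rho|}0$. Dually, if it misses the current range, shrink it to $[\theta]$, where $\theta$ contains a $0$, $|\theta| \geq t$, and $[0^{|\theta|}]$ misses the current domain. Then add $0^{|\theta|}1 \mapsto \theta 1$.

Let $\psi_t$ be a chart from a dense subset of the nonempty set $[0^t] \cap \varphi_t^{-1}[1^t]$ onto a dense subset of $[0^{t+1}] \cup [1^{t+1}]$. Define
\[
\pi^t_0(R) =
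\begin{cases}
0R & \text{if } 0^t \not\subset R,\\
1\varphi_t(R) & \text{if } 1^t \not\subset \varphi_t(R),\\
\psi_t(R) & \text{otherwise,}
\end{cases}
\qquad
\pi^t_1(R) =
\begin{cases}
1R & \text{if } 1^t \not\subset R,\\
\pi^t_0(\varphi_t^{-1}(R)) & \text{otherwise.}
\end{cases}
\]
These are charts with dense domains and ranges, and $\pi^t_1 \circ \varphi_t = \pi^t_0$ on a dense effectively open set. Hence every $1$-generic $R$ is in both ranges, and
\begin{equation}\label{eq:monotone}
(\pi^t_0)^{-1}(R) \leq (\pi^t_1)^{-1}(R).
\end{equation}
Also let $\pi^\infty_b(R) = bR$ for $b<2$ and $R \neq b^\omega$.

\emph{The sets.} Let $Q$ be a $\Pi^0_2$ set hyperimmune in $\emptyset'$, that is, the complement of a set hypersimple relative to $\emptyset'$. Take uniformly recursive sets $E_x \ni 0$ such that $E_x$ is infinite exactly when $x \in Q$. View $G$ as the join of a set $B$ and columns $K_{x,i}$ for $x,i \in \omega$.

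We choose a $2$-generic $G$ with $B \cap Q = \emptyset$, by finite extensions. Let $\sigma$ and a $\Sigma^0_2$ set $S$ be given. If some $\sigma 0^k$ has no extension in $S$, extend to it. Otherwise $\emptyset'$ computes a sequence of extensions of $\sigma$ in $S$ that add pairwise disjoint finite sets to $B$. One of these sets misses $Q$, and we take that extension.

Let $H$ be the join of the following columns. If $i \notin E_x$, let $H_{x,i} = K_{x,i}$. If $i \in E_x$, let $t$ be the next element of $E_x$, or $\infty$ if there is none, and let
\[
H_{x,i} = \pi^t_{B(x)}(K_{x,i}).
\]
This defines a recursive functional $\Theta$, total at $G$. Indeed, to compute $\pi^t_b(R)$, find $s$ with $b^s \not\subset R$. If $t > s$ the value is $bR$, and otherwise we know $t$.

\emph{$H$ is $2$-generic.} By Lemma \ref{lem:open}, it suffices to show that $\Theta$ is open at $G$. Let $\sigma \subset G$. Say that $\sigma$ \emph{touches} $x$ if it fixes $B(x)$ or a bit of some $K_{x,i}$. For these finitely many $x$, keep the value $B(x)$. Since charts are open maps, there is $\tau \subset H$ whose cylinder in each column constrained by $\sigma$ lies inside the image of the corresponding cylinder of $\sigma$. Take $\tau$ long enough to fix also the first bit of $H_{x,\max E_x}$ whenever $x$ is touched and $E_x$ is finite.

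Now let $\tau^* \supseteq \tau$. For untouched $x$ with $E_x$ finite, reset $B(x)$ to the first bit of $\tau^*$ in column $(x,\max E_x)$, if there is one. The range of $\pi^\infty_b$ is dense in $[b]$, and all other column maps have dense range. So we can choose the columns to get $G^* \supset \sigma$ with $\Theta(G^*) \supset \tau^*$, as required.

\emph{$G$ is r.e.\ in $H \oplus \emptyset'$.} As $B \cap Q = \emptyset$, we have $x \in B$ if and only if $E_x$ has a largest element $i$ and $H_{x,i}(0) = 1$. So $B$ is r.e.\ in $H \oplus \emptyset'$. Using $\emptyset'$ we find which map was applied to $K_{x,i}$. If it was the identity or $\pi^\infty_{B(x)}$, we read off $K_{x,i}$ from $H_{x,i}$. Otherwise we enumerate $(\pi^t_0)^{-1}(H_{x,i})$, and also $(\pi^t_1)^{-1}(H_{x,i})$ once $x$ appears in $B$. By \eqref{eq:monotone}, this enumerates exactly $K_{x,i}$.

\emph{$G$ is not recursive in $H' \equiv_T H \oplus \emptyset'$.} Suppose that $B = \Phi(H \oplus \emptyset')$. Then $G$ avoids, at some $\sigma$, the $\Sigma^0_2$ set of $\rho$ that put into $B$ some $x$ with $\Phi(\Theta(\rho) \oplus \emptyset'; x) = 0$. Pick $x \in Q$ untouched by $\sigma$, so that $B(x) = 0$. Change $B(x)$ to $1$, and for each $i \in E_x$ change $K_{x,i}$ to $(\pi^t_1)^{-1}(H_{x,i})$. Here each $t$ is finite because $x \in Q$. The resulting $G^*$ extends $\sigma$ and has $\Theta(G^*) = H$. This contradicts the choice of $\sigma$.
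\end{proof}

\subsection{Randoms}

Below a random set, definability collapses to one jump with no assumption on the parameter.

\begin{theorem}\label{thm:random}
Let $\beta \geq 1$, let $R$ be $(1+\beta)$-random, and let $A, Y \leq_T R$. If $A \leq_T Y^{(\beta)}$, then $A \leq_T Y'$.
\end{theorem}

The theorem follows from the next two lemmata, with $W = \emptyset^{(\beta)}$ in the second. Let $\mu$ be Lebesgue measure. We use Solovay's criterion: a set that is Martin-L\"of random relative to $W$ lies in only finitely many members of any uniformly $W$-r.e.\ sequence of open sets with summable measures. The first lemma adapts the usual proof that $2$-randoms are generalized low (see \cite{Kautz}).

\begin{lemma}
If $R$ is $(1+\beta)$-random and $Y \leq_T R$, then $Y^{(\beta)} \equiv_T Y \oplus \emptyset^{(\beta)}$.
\end{lemma}

\begin{proof}
Let $Y = \Theta(R)$. For $\gamma<\beta$, let $O_{\gamma,e,s}$ be the union of the cylinders $[\sigma]$ with $|\sigma| = s$ such that $\Phi_e(\Theta(\sigma) \oplus \emptyset^{(\gamma)}; e)$ converges within $s$ steps. Let $O_{\gamma,e} = \bigcup_s O_{\gamma,e,s}$. Uniformly, $\emptyset^{(\gamma+1)}$ finds $s = s(\gamma,e)$ with
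\[
\mu(O_{\gamma,e} - O_{\gamma,e,s}) \leq 2^{-\la \gamma,e \ra}.
\]
These differences are open and uniformly r.e.\ in $\emptyset^{(\beta)}$, so $R$ lies in only finitely many of them.

Thus for all but finitely many pairs $(\gamma,e)$, if $\Phi_e(Y \oplus \emptyset^{(\gamma)};e)$ converges then it does so within $s(\gamma,e)$ steps. After correcting the finitely many exceptions, we get $(Y \oplus \emptyset^{(\gamma)})' \equiv_T Y \oplus \emptyset^{(\gamma+1)}$ uniformly in $\gamma<\beta$. Now apply (F1).
\end{proof}

\begin{lemma}
Let $R$ be Martin-L\"of random relative to $W \geq_T \emptyset'$, and let $A, Y \leq_T R$. If $A \leq_T Y \oplus W$, then $A \leq_T Y \oplus \emptyset'$.
\end{lemma}

\begin{proof}
We show that $A$ is an atom of a conditional measure that $Y \oplus \emptyset'$ can approximate. The functionals computing $A$ and $Y$ may be partial on a set of positive measure, and the low basis theorem lets us complete their distribution without spending a jump.

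\emph{The measure.} Let $A = \Xi(R)$ and $Y = \Theta(R)$, and put
\[
M(\rho,\tau) = \mu\{Z : \Xi(Z) \supseteq \rho \wedge \Theta(Z) \supseteq \tau\},
\]
where the outputs need not be total. For a measure $\nu$ on $2^\omega \times 2^\omega$, write $\nu(\rho,\tau) = \nu([\rho] \times [\tau])$ and $\nu(\tau) = \nu(2^\omega \times [\tau])$.

Some probability measure satisfies $\nu(\rho,\tau) \geq M(\rho,\tau)$ for all $\rho,\tau$: pad finite outputs with zeros and take the image of $\mu$. Since $M$ is recursively approximable from below, the arrays of binary expansions of the values of such measures form a $\Pi^0_1$ class in Cantor space. Every nonempty such class has a member $L$ with $L' \equiv_T \emptyset'$ \cite{JS}. Average the measure coded by $L$ with $\mu \times \mu$. We get an $L$-recursive probability measure $\nu$, positive on all rectangles, with $M \leq 2\nu$. Note that $\emptyset'$ can compare $L$-recursive reals.

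We have the following property.
\begin{itemize}
\item[($*$)] If $(U_i)$ are uniformly $W$-r.e.\ open sets and $\sum_i \nu(U_i) < \infty$, then $(A,Y)$ lies in only finitely many $U_i$.
\end{itemize}
Indeed, write $U_i$ as a $W$-r.e.\ disjoint union of rectangles $[\rho] \times [\tau]$. The $Z$ such that $\Xi(Z) \supseteq \rho$ and $\Theta(Z) \supseteq \tau$ for one of these rectangles form a $W$-r.e.\ open set of measure at most $2\nu(U_i)$. It contains $R$ if $(A,Y) \in U_i$.

\emph{Approximating the conditional measure.} Let $p_j(\tau)$ be the vector with coordinates $\nu(\rho,\tau)/\nu(\tau)$ for $|\rho| = j$, and use the Euclidean norm. For $(A^*,Y^*)$ distributed according to $\nu$, the sequence $(p_j(Y^* \uh m))_m$ is a martingale. So
\[
a_j(m) = \sum_{|\tau| = m} \nu(\tau)\, \|p_j(\tau)\|^2 \leq 1
\]
is nondecreasing in $m$. For $l \leq m$, the expectation of $\|p_j(Y^* \uh m) - p_j(Y^* \uh l)\|^2$ is $a_j(m) - a_j(l)$.

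Using $L' \equiv_T \emptyset'$, compute $m_j$ such that $a_j(m) - a_j(m_j) \leq 2^{-3j}$ for all $m \geq m_j$. By Doob's maximal inequality, the open set
\[
\{(A^*,Y^*) : (\exists m \geq m_j)\ \|p_j(Y^* \uh m) - p_j(Y^* \uh m_j)\| > 2^{-j}\}
\]
has $\nu$-measure at most $2^{-j}$. These sets are uniformly r.e.\ in $\emptyset'$. By ($*$), for almost all $j$,
\begin{equation}\label{eq:close}
(\forall m \geq m_j)\ \|p_j(Y \uh m) - p_j(Y \uh m_j)\| \leq 2^{-j}.
\end{equation}

\emph{$A$ is an atom.} Let $A = \Psi(Y \oplus W)$, and let $\Psi_\tau$ be the string output by $\Psi(\tau \oplus W)$ in $|\tau|$ steps. Let $U_i$ be the union of the rectangles $[\Psi_\tau] \times [\tau]$ over the minimal $\tau$ such that
\[
\nu(\Psi_\tau,\tau) < 2^{-i}\nu(\tau).
\]
These sets are uniformly $W$-r.e., and $\nu(U_i) \leq 2^{-i}$. By ($*$), fix $i$ with $(A,Y) \notin U_i$. Since $\Psi_\tau \subset A$ for $\tau \subset Y$, we have $\nu(\Psi_\tau,\tau) \geq 2^{-i}\nu(\tau)$ for all $\tau \subset Y$. So for each $j$ and all large $m$, the coordinate of $p_j(Y \uh m)$ at $A \uh j$ is at least $2^{-i}$.

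\emph{Computing $A$.} Let $B_j$ be the set of strings of length $j$ at which the coordinate of $p_j(Y \uh m_j)$ exceeds $2^{-i-1}$. Then $|B_j| < 2^{i+1}$, and $(B_j)$ is recursive in $Y \oplus \emptyset'$. By \eqref{eq:close}, there is $j_0$ such that $A \uh j \in B_j$ for all $j \geq j_0$. So $A$ is a path through the $(Y \oplus \emptyset')$-recursive binary tree
\[
\{\rho : \rho \uh j \in B_j \text{ whenever } j_0 \leq j \leq |\rho|\}.
\]
This tree has bounded width, hence only finitely many paths. Each of them is isolated, and so is recursive in $Y \oplus \emptyset'$.
\end{proof}

Wang's class ${\bf R}_k$ is the $\Sigma^0_k$ analogue of the r.e.a.\ degrees. We take it to consist of the degrees containing a set that is properly $\Sigma^0_k$ in some set recursive in it. (Without the word ``properly'' it would trivially include ${\bf R}_1$.)

\begin{corollary}\label{cor:random}
Let $\alpha \geq 2$ and let $R$ be $(\alpha+1)$-random. Then no $A \leq_T R$ is properly $\Sigma^0_\alpha$ in any $Y \leq_T R$. In particular, for $n>2$ the class ${\bf R}_{n-1}$ contains no $n$-random degree.
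\end{corollary}

\begin{proof}
Let $\alpha = 1+\beta$. If $A$ is $\Sigma^0_\alpha$ in $Y$, then $A \leq_T Y^{(\beta+1)}$. By Theorem \ref{thm:random}, $A \leq_T Y' \leq_T Y^{(\beta)}$.
\end{proof}

By Kurtz's theorem, Corollary \ref{cor:random} fails for $\alpha = 1$. Nor can the degree of randomness be lowered by one. Chaitin's $\Omega$ relative to $\emptyset^{(k-1)}$ is $k$-random, and it is Turing equivalent to its left cut, which is properly $\Sigma^0_k$ in $\emptyset$.

Theorem \ref{thm:inversion} produces many degrees as iterated jumps of sets below a generic, but it does not describe them all.

\begin{question}
Let $\beta \geq 1$ and let $G$ be $(1+\beta)$-generic. Which degrees between $\emptyset^{(\beta)}$ and $G^{(\beta)}$ contain $X^{(\beta)}$ for some $X \leq_T G$?
\end{question}

\end{document}
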